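\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[a4paper,margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\II}{\mathcal I}
\newcommand{\D}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title{\Large\bf On positive solutions of nonlocal $p$-Laplace equations with Fuchsian potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be an operator of fractional $p$-Laplace type with a measurable kernel, and let $|V(x)|\le C|x|^{-sp}$ near a point $\zeta\in\{0,\infty\}$. We show that the quotient of any two positive solutions of $Lu+Vu^{p-1}=0$, bounded away from $\zeta$ if $p<2$, has a limit at $\zeta$. As a consequence, the positive solution with pole $\zeta$ is unique up to a constant factor. This proves the nonlocal counterpart of a conjecture of Fraas and Pinchover. For $p\ge2$ it suffices to have the bound on $V$ on a sequence of annuli. An example shows that this does not suffice for any $p<2$.
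\end{abstract}

\section{Introduction}\label{s:intro}
Let $\Omega$ be an open subset of $\R^n$, $n\ge1$, and let $0<s<1<p<\infty$. Let $K$ be a symmetric measurable kernel such that, for some $\Lambda\ge1$,
\begin{equation}\label{e:K}
\Lambda^{-1}|x-y|^{-n-sp}\le K(x,y)\le\Lambda|x-y|^{-n-sp},\qquad x,y\in\R^n .
\end{equation}
Put $J(t):=|t|^{p-2}t$ and consider the equation
\begin{equation}\label{e:main}
Lu+Vu^{p-1}=0\quad\text{in }\Omega,\qquad Lu(x):=\mathrm{p.v.}\int_{\R^n}J(u(x)-u(y))K(x,y)\,dy .
\end{equation}
For $K(x,y)=|x-y|^{-n-sp}$, the operator $L$ is the fractional $p$-Laplacian. We are interested in positive solutions of \eqref{e:main} near a point $\zeta$, where either $\zeta=0\in\partial\Omega$, or $\zeta=\infty$ and $\Omega$ is unbounded.

For the local equation $-\Delta_pu+Vu^{p-1}=0$, the potential is called Fuchsian at $\zeta$ if $|x|^p|V(x)|$ is bounded near $\zeta$. Suppose that this is so and that the equation has a positive solution. Fraas and Pinchover \cite[Conjecture 1.1]{FP} conjectured that (i) the quotient of any two positive solutions which vanish on the boundary near $\zeta$ has a limit at $\zeta$, and (ii) up to a constant factor there is exactly one positive solution of minimal growth away from $\zeta$. They allow $\zeta$ to be an isolated boundary point, a point of a $C^2$ boundary, or the point at infinity of a $C^2$ cone. For $p=2$ this is a theorem of Pinchover \cite{Pi}. For $p\ne2$ it has been proved under further assumptions, for instance for radial potentials and for potentials whose iterated dilations tend to zero, cf.~\cite{FP,GP,Ho}.

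In this paper we settle the corresponding question for \eqref{e:main}. We require no sign, smallness, symmetry or homogeneity of $V$, and no regularity of $K$. To state the results, extend $V$ by zero outside $\Omega$, let $W^{s,p}_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\R^n)$, and set
$$
\EE(u,\varphi):=\frac12\iint J(u(x)-u(y))(\varphi(x)-\varphi(y))K(x,y)\,dx\,dy .
$$

\begin{defn}\label{d:solution}
Let $O\subset\R^n$ be open and $V\in L^\infty_\loc(O)$. The class $\PP(O)$ consists of all measurable $u:\R^n\to[0,\infty)$ such that $0<\int u(y)^{p-1}(1+|y|)^{-n-sp}dy<\infty$, $\eta u\in W^{s,p}_0(\Omega)$ for all $\eta\in C_c^\infty(O)$, and
\begin{equation}\label{e:weak}
\EE(u,\varphi)+\int Vu^{p-1}\varphi\,dx=0\quad\text{for all }\varphi\in C_c^\infty(\Omega\cap O).
\end{equation}
\end{defn}

Thus $u\in\PP(O)$ solves the equation in $\Omega\cap O$ and vanishes on $O\setminus\Omega$. It is positive a.e.~in $\Omega\cap O$, see Lemma \ref{l:basic}. Pointwise statements are understood a.e., and limits are essential limits. A punctured neighborhood of $\zeta$ is a set $\{0<|x|<\rho\}$ if $\zeta=0$, and a set $\{|x|>\rho\}$ if $\zeta=\infty$.

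Fix constants $\lambda>1$, $\kappa>0$ and $C_0>0$, and let $A_t(R):=\{x:\lambda^{-t}R<|x|<\lambda^tR\}$. We call a radius $R>0$ \emph{Fuchsian} if
\begin{equation}\label{e:fuchsian}
|V|\le C_0R^{-sp}\ \text{ on }A_4(R),\qquad \Omega\cap A_1(R)\ \text{ contains a ball of radius }\kappa R .
\end{equation}
Suppose that, near $\zeta$, the function $|x|^{sp}V(x)$ is bounded and $\Omega$ contains an open cone with vertex at the origin. Then for suitable constants all $R$ close to $\zeta$ are Fuchsian. This covers the three geometric situations of \cite{FP}. Our standing assumption is the following one, which is weaker when $p\ge2$.

\medskip\noindent
{\bf (F)} If $p<2$, all $R$ close to $\zeta$ are Fuchsian. If $p\ge2$, some sequence of Fuchsian radii tends to $\zeta$.
\medskip

Here is our main result.

\begin{thm}\label{t:ratio}
Assume {\bf (F)}. Let $U$ be a punctured neighborhood of $\zeta$, $V\in L^\infty_\loc(U)$ and $u,v\in\PP(U)$. If $p<2$, assume also that $u$ and $v$ are bounded outside each neighborhood of $\zeta$. Then
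$$
\lim_{\Omega\ni x\to\zeta}\frac{u(x)}{v(x)}\quad\text{exists in }[0,\infty].
$$
\end{thm}

Functions in $\PP(U)$ are locally bounded in $U$, so the additional assumption for $p<2$ concerns only their values outside $U$ and near its boundary sphere.

For local equations it is customary to impose the Fuchsian bound only on a sequence of annuli, cf.~\cite{Pi,GP}. A nonlocal operator couples the two sides of an annulus directly, so it is not clear in advance that such a hypothesis is of any use. Theorem \ref{t:ratio} shows that it is enough when $p\ge2$. This range is sharp.

\begin{thm}\label{t:example}
Let $1<p<2$, $0<s<1$, $\Omega=\R^n$ and $K(x,y)=|x-y|^{-n-sp}$. There exist $V\in L^\infty_\loc(\R^n)$ and $u,v\in\PP(\R^n)$ such that, for suitable $\lambda,\kappa,C_0$, a sequence of Fuchsian radii tends to $\infty$, while
$$
\liminf_{|x|\to\infty}\frac{u(x)}{v(x)}=1,\qquad\limsup_{|x|\to\infty}\frac{u(x)}{v(x)}=2 .
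$$
\end{thm}

From Theorem \ref{t:ratio} we obtain the counterpart of the second half of the conjecture. Minimal growth is expressed here by the Dirichlet condition.

\begin{thm}\label{t:liouville}
Assume {\bf (F)}, let $V\in L^\infty_\loc(\R^n\setminus\{\zeta\})$, and let $\Omega$ be bounded if $\zeta=0$. Suppose that \eqref{e:main} has a positive solution, that is, $\PP(\Omega)\ne\emptyset$. Then, up to a constant factor, $\PP(\R^n\setminus\{\zeta\})$ contains exactly one function.
\end{thm}

For $\Omega=\R^n$ this is a positive Liouville theorem. By Theorem \ref{t:example}, it too fails for $p<2$ if only a sequence of radii is Fuchsian.

The main step is Lemma \ref{l:key} in Section \ref{s:annuli}. It states that if $(u-w)_+$ is small in the mean, while $w-u$ is not small on a part of a Fuchsian annulus, then $u\le w$ on the whole annulus. Its proof begins by rescaling to a fixed annulus with constants independent of the scale, as in \cite{Pi,FP} and, for jump processes, \cite{VW}. The set where $w>u$ produces a term of favorable sign in the energy inequality, of the kind exploited in \cite{CCV,Co,Ja}. We treat this term as a strong absorption and apply an energy argument for dead cores, cf.~\cite{DV}. In Section \ref{s:ratio} we pass from annuli to the regions between them and prove Theorem \ref{t:ratio}. This is where the threshold $p=2$ appears. Theorems \ref{t:example} and \ref{t:liouville} are proved in Sections \ref{s:example} and \ref{s:liouville}. The favorable term has no local analog, and our results say nothing about the conjecture for $\Delta_p$ itself.

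Let us finally describe the closest work on nonlocal equations. For the fractional Laplacian with $V=0$, boundary limits of quotients and the Martin boundary of arbitrary open sets were determined in \cite{BKK}. For general $p$, measurable kernels and subcritical lower order terms, Kim and Lee \cite{KL} proved that, when $sp<n$, a solution bounded from below with a non-removable isolated singularity is comparable to $|x|^{(sp-n)/(p-1)}$. For the critical fractional $p$-Laplace equation with the Hardy potential, two-sided estimates are given in \cite{LSW}. They are improved to exact asymptotics in \cite{RS}, by a study of solutions of the Hardy equation that are comparable to its explicit power solutions. No explicit solutions are available in our setting. Strong comparison principles for the fractional $p$-Laplacian are proved in \cite{Ja,BRS,YZ,LW}. We do not use them, since we need a statement that is uniform in $K$ and $V$ and holds up to the boundary.

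\section{Comparison of solutions on annuli}\label{s:annuli}
Unless stated otherwise, positive constants $c,C$ depend only on $n,s,p,\Lambda,\lambda,\kappa,C_0$, and $\asymp$ denotes comparability with such constants. We put
$$
r:=p\wedge2,\qquad q:=p\vee2,\qquad \D f:=f(x)-f(y).
$$
For $R>0$ and $f\ge0$ let
$$
m_R(dy):=\frac{R^{sp}\,dy}{(R+|y|)^{n+sp}},\qquad T(f,R):=\Big(\int f^{p-1}dm_R\Big)^{1/(p-1)} .
$$
The mass of $m_R$ is finite and does not depend on $R$. We will often use that
\begin{equation}\label{e:J}
|J(a)-J(b)|\asymp|a-b|(|a|+|b|)^{p-2},\qquad |J(a)-J(b)|\le2|a-b|^{p-1}\ \text{ if }p\le2 .
\end{equation}
We also need the discrete Picone inequality \cite[Proposition 4.2]{BF},
\begin{equation}\label{e:picone}
J(\D f)\,\D\big(g^p/f^{p-1}\big)\le|\D g|^p,\qquad f>0,\ g\ge0,
\end{equation}
and the estimate \cite[Lemma 6.1]{DPV},
\begin{equation}\label{e:set}
\int_{\R^n\setminus E}|x-y|^{-n-sp}dy\ge c|E|^{-sp/n},\qquad x\in\R^n,\ |E|<\infty .
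\end{equation}

Suppose that $u\in\PP(O)$, $\varphi\in W^{s,p}(\R^n)$ and $0\le\varphi\le\eta u$ for some $\eta\in C_c^\infty(O)$. Choose $\psi_j\in C_c^\infty(\Omega)$ converging to $\eta u$. The functions $\varphi\wedge(\psi_j)_+$ have compact support in $\Omega\cap\operatorname{supp}\eta$ and converge to $\varphi$ weakly in $W^{s,p}(\R^n)$. Hence $\varphi$ may be used in \eqref{e:weak}, for every solution in $\PP(O)$. Each test function in this section is either of this kind or has compact support in $\Omega\cap O$.

\begin{lemma}\label{l:basic}
Let $u\in\PP(O)$.
\begin{itemize}
\item[(a)] If $G\Subset G'\Subset O$ are open, then $\|u\|_{L^\infty(G)}+\|u\|_{W^{s,p}(G)}\le CT(u,1)$, where $C$ depends also on $G$, $G'$ and a bound for $\|V\|_{L^\infty(G')}$.
\item[(b)] $u>0$ in $\Omega\cap O$.
\item[(c)] There is a constant $C_1\ge1$ such that for every Fuchsian $R$ with $A_4(R)\Subset O$,
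$$
u\le C_1T(u,R)\ \text{ on }A_3(R),\qquad \big|A_1(R)\cap\{u\ge T(u,R)/C_1\}\big|\ge R^n/C_1 .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $T=T(u,1)$.

(a) This is the usual De Giorgi argument. Let $G_t$ be the $t$-neighborhood of $G$ and let $0<t<t'$ be so small that $G_{2t'}\subset G'$. Take a cut-off function $\eta$ equal to $1$ on $G_t$ and supported in $G_{(t+t')/2}$. We test with $\eta^p(u-k)_+$, $k\ge0$, as in \cite[Theorem 1.4]{DKP}, and use $u\le k+(u-k)_+$ in the potential term. This gives
\begin{equation}\label{e:cacc}
\iint|\D(\eta(u-k)_+)|^pK\le\frac{C}{(t'-t)^{n+p}}\int_{G_{t'}}\Big((u-k)_+^p+(k+T)^{p-1}(u-k)_+\Big).
\end{equation}
By \eqref{e:set}, $\int|f|^p\le C|\{f\ne0\}|^{sp/n}\iint|\D f|^pK$. For $k\ge T$ put $k_j=(2-2^{-j})k$, $t_j=t+2^{-j}(t'-t)$ and $Y_j=k^{-p}\int_{G_{t_j}}(u-k_j)_+^p$. The last two inequalities and Chebyshev's inequality yield $Y_{j+1}\le C^{j+1}(t'-t)^{-n-p}Y_j^{1+sp/n}$. Thus $Y_j\to0$ if $Y_0\le c(t'-t)^{n(n+p)/(sp)}$. Since $\int_{G'}u^{p-1}\le CT^{p-1}$, we obtain for some $N,N'>0$,
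$$
\sup_{G_t}u\le2T+C(t'-t)^{-N}\|u\|_{L^p(G_{t'})}\le\frac12\sup_{G_{t'}}u+C(t'-t)^{-N'}T .
$$
The first inequality shows that $u$ is locally bounded. By iterating the second one, see \cite[Lemma 6.1]{Gi}, we get $u\le CT$ on a neighborhood of $G$. The Sobolev bound now follows from \eqref{e:cacc} with $k=0$.

(b) Let $B\Subset\Omega\cap O$ be a ball, and let $0\le\eta\in C_c^\infty(B)$ be equal to $1$ on $\frac12B$. Test with $\eta^p(u+\theta)^{1-p}$, $\theta>0$. Use \eqref{e:picone} on $B\times B$, and the inequality $J(1-t)\le2-(t/2)^{p-1}$, $t\ge0$, on $B\times B^c$. Letting $\theta\to0$ we get
\begin{equation}\label{e:log}
\int_{\frac12B}u(x)^{1-p}\int_{B^c}u(y)^{p-1}K(x,y)\,dy\,dx\le C,
\end{equation}
where $C$ depends also on the radius of $B$ and on a bound for $\|V\|_{L^\infty(B)}$. If $B$ is small, then $u$ does not vanish on all of $B^c$, and so $u>0$ in $\frac12B$.

(c) The function $u(R\,\cdot)$ is a solution for the set $R^{-1}\Omega$, the potential $R^{sp}V(R\,\cdot)$ and the kernel $R^{n+sp}K(Rx,Ry)$, which again satisfies \eqref{e:K}. We may therefore assume that $R=1$. The first claim follows from (a). Next, $\Omega\cap A_1(1)$ contains two disjoint closed balls of radius $\kappa/3$. For one of them, say $B$, we have $\int_{B^c}u^{p-1}dm_1\ge T^{p-1}/2$. By \eqref{e:log}, $\int_{\frac12B}(T/u)^{p-1}\le C$, and the second claim follows from Chebyshev's inequality.
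\end{proof}

The next lemma is a weak comparison principle in which the exterior data need only be ordered on average. The test functions are those of D\'iaz and Sa\'a \cite{DS}.

\begin{lemma}\label{l:comparison}
Let $u,w\in\PP(O)$ and $\chi\in C_c^\infty(O)$, $0\le\chi\le1$. Assume that $u\le w$ on $\{0<\chi<1\}$ and set $P:=\{\chi=1\}\cap\{u>w\}$. If
$$
H(x):=\int_{P^c}\big(J(u(x)-u(y))-J(u(x)-w(y))\big)K(x,y)\,dy>0,\qquad x\in P,
$$
then $|P|=0$.
\end{lemma}

\begin{proof}
The integrand can be negative only where $\chi(y)=0$, so $H(x)\in(-\infty,\infty]$ is well defined. For $\theta\in(0,1)$ let $u_\theta=u+\theta$, $w_\theta=w+\theta$ and $\psi=\chi(u_\theta^p-w_\theta^p)_+$. Note that $\psi$ vanishes outside $P$. We test the equation for $u$ with $\psi u_\theta^{1-p}$ and the equation for $w$ with $\psi w_\theta^{1-p}$. With $I:=J(\D u)\D(\psi u_\theta^{1-p})-J(\D w)\D(\psi w_\theta^{1-p})$ this gives
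$$
\frac12\iint IK=\int_PV\big((w/w_\theta)^{p-1}-(u/u_\theta)^{p-1}\big)\psi\,dx .
$$
By Lemma \ref{l:basic}(a) and (b), the right-hand side tends to $0$ as $\theta\to0$. On $P\times P$ we have, by \eqref{e:picone},
$$
I=|\D u|^p-J(\D w)\D(u_\theta^p/w_\theta^{p-1})+|\D w|^p-J(\D u)\D(w_\theta^p/u_\theta^{p-1})\ge0 .
$$
If $x\in P$ and $y\notin P$, then $w_\theta(x)<u_\theta(x)$, and therefore
\begin{align*}
I&=\psi(x)\Big(J\Big(1-\frac{u_\theta(y)}{u_\theta(x)}\Big)-J\Big(1-\frac{w_\theta(y)}{w_\theta(x)}\Big)\Big)\\
&\ge\frac{\psi(x)}{u_\theta(x)^{p-1}}\big(J(u(x)-u(y))-J(u(x)-w(y))\big).
\end{align*}
Since $\psi u_\theta^{1-p}\ge u-w$ on $P$, we conclude that $\int_P(u-w)H\,dx\le0$.
\end{proof}

\begin{lemma}\label{l:key}
For every $\eps\in(0,1)$ there is $\delta_0=\delta_0(\eps,n,s,p,\Lambda,\lambda,\kappa,C_0)>0$ with the following property. Let $u,w\in\PP(O)$, let $R$ be Fuchsian with $A_4(R)\Subset O$, and let $\tau>0$, $0<\delta\le\delta_0$. If
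\begin{equation}\label{e:key}
\begin{gathered}
T(u,R)\vee T(w,R)\le\tau,\qquad T((u-w)_+,R)\le\delta\tau,\\
\big|A_1(R)\cap\{w-u\ge\eps\tau\}\big|\ge\eps R^n,
\end{gathered}
\end{equation}
then $u\le w$ on $A_1(R)$.
\end{lemma}

\begin{proof}
By scaling we may assume that $R=\tau=1$. In this proof the constants may depend on $\eps$. Let $z=(u-w)_+$ and $G=A_1(1)\cap\{w-u\ge\eps\}$. For $j\ge0$ put
$$
t_j=1+2^{1-j},\qquad Q_j=A_{t_j}(1),\qquad X_j=\int_{Q_j}z^r .
$$
It is enough to show that $X_j\to0$. By Lemma \ref{l:basic}(c), $u,w\le C_1$ on $Q_0$. As $r-1\le p-1$, H\"older's inequality gives $X_0\le C\delta^{r-1}$.

Fix $j$. Let $0\le\eta\le1$ be a smooth function supported in $A_{(t_j+t_{j+1})/2}(1)$, with $\eta=1$ on $Q_{j+1}$ and $|\nabla\eta|\le C2^j$. Put
$$
\varphi=\eta^pz,\qquad F=J(\D u)-J(\D w),\qquad e=(z(x)^r+z(y)^r)|\D\eta|^p,
$$
and $\bar\eta=\eta(x)\vee\eta(y)$, $\bar z=z(x)\vee z(y)$. We abbreviate $\langle f\rangle:=\iint_{Q_j\times Q_j}fK$, so that $\langle e\rangle\le C2^{jp}X_j$. Testing both equations with $\varphi$ and subtracting, we get
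\begin{equation}\label{e:tested}
\langle F\,\D\varphi\rangle+2\int\varphi(x)\int_{Q_j^c}FK\,dy\,dx=-2\int V(u^{p-1}-w^{p-1})\varphi\le CX_j .
\end{equation}

\emph{Step 1: the tail.} If $z(x)>0$ and $x\in Q_0$, then by \eqref{e:J},
$$
F\ge J(\D u)-J(\D u+z(y))\ge-Cz(y)^{r-1}(1+u(y))^{p-r}.
$$
For $x\in\operatorname{supp}\eta$ we have $|x-y|\ge c(1+|y|)$ if $y\notin Q_0$, and $|x-y|\ge c2^{-i}$ if $y\in Q_i\setminus Q_{i+1}$, $i<j$. Hence, by H\"older's inequality, whenever $\varphi(x)>0$,
\begin{equation}\label{e:tail}
\int_{Q_j^c}FK\,dy\ge-CS_j,\qquad S_j:=\delta^{r-1}+\sum_{i<j}2^{i(n+sp)}X_i^{(r-1)/r}.
\end{equation}

\emph{Step 2: the local part.} We claim that there are functions $M,N\ge0$ on $Q_j\times Q_j$ such that $\langle M\rangle<\infty$ and
\begin{equation}\label{e:MN}
F\,\D\varphi\ge M-N,\qquad|\D\varphi|^q\le C(M+e),\qquad\langle N\rangle\le\tfrac14\langle M\rangle+C2^{jp}X_j .
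\end{equation}

First let $p<2$. By symmetry we may assume that $z(x)\ge z(y)$, and also that $z(x)>0$. Since $u$ and $w$ are bounded, $F\ge c\,\D z\ge0$. Moreover,
$$
|\D\varphi-\bar\eta^p\D z|\le p\,\bar\eta^{p-1}z(x)|\D\eta| .
$$
If $\bar\eta\,\D z\ge2pz(x)|\D\eta|$, then $0\le\D\varphi\le2\D z$, and so $F\,\D\varphi\ge c|\D\varphi|^2$. Otherwise $|\D\varphi|\le3p\,\bar\eta^{p-1}z(x)|\D\eta|$, and so $|\D\varphi|^2\le Ce$. In this case $F\,\D\varphi$ can be negative only if $z(y)>0$. Then $F\le2(\D z)^{p-1}$ and
$$
-F\,\D\varphi\le6p(\bar\eta\,\D z)^{p-1}z(x)|\D\eta|\le Ce .
$$
Thus \eqref{e:MN} holds with $M=c|\D\varphi|^2$ and $N=Ce$.

Now let $p\ge2$. Write $F=a\,\D(u-w)$, where $a\asymp(|\D u|+|\D w|)^{p-2}$ is bounded, and let $g=\eta^{p/2}z$. Then
$$
F\,\D\varphi\ge a\,\D z\,\D\varphi=a|\D g|^2-a\,z(x)z(y)|\D(\eta^{p/2})|^2=:M-N .
$$
We have $|\D\varphi|\le(|\D g|\wedge|\D z|)+C\bar z|\D\eta|$ and $a\ge c|\D z|^{p-2}$, which gives the second inequality in \eqref{e:MN}. For the third one, note that
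$$
N\le C\bar z^2\big((|\D u|+|\D w|)\bar\eta\big)^{p-2}|\D\eta|^2 .
$$
If $p=2$ or $\bar\eta\le2|\D\eta|$, this is at most $Ce$. Otherwise $\eta(x)\wedge\eta(y)\ge\bar\eta/2$, and hence $\bar z^2\bar\eta^p\le2^p(g(x)^2+g(y)^2)$. By Young's inequality we get in all cases, for every $\theta>0$,
\begin{equation}\label{e:young}
N\le\theta(|\D u|^p+|\D w|^p)(g(x)^2+g(y)^2)+C(\theta)e .
\end{equation}
To control the first term, we test the equation for $u$ with $ug^2$. On $Q_j\times Q_j$,
\begin{align*}
J(\D u)\D(ug^2)&\ge\tfrac12|\D u|^p(g(x)^2+g(y)^2)-C_1|\D u|^{p-1}(g(x)+g(y))|\D g|\\
&\ge\tfrac14|\D u|^p(g(x)^2+g(y)^2)-CM .
\end{align*}
For $x\in\operatorname{supp}\eta$ we have $\int_{Q_j^c}J(\D u)K\,dy\ge-\int_{Q_j^c}u(y)^{p-1}K\,dy\ge-C2^{jsp}$. The potential term is bounded by $CX_j$. Therefore
$$
\big\langle|\D u|^p(g(x)^2+g(y)^2)\big\rangle\le C\langle M\rangle+C2^{jsp}X_j ,
$$
and the same holds for $w$. Choosing $\theta$ small in \eqref{e:young} completes the proof of \eqref{e:MN}.

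\emph{Step 3: the energy inequality.} If $\varphi(x)>0$ and $y\in G$, then $\varphi(y)=0$ and $\D(u-w)\ge\eps$. Hence $F\,\D\varphi\ge c\varphi(x)$ on $Q_j\times G$. Averaging this with the first inequality in \eqref{e:MN}, we see that on all of $Q_j\times Q_j$,
$$
F\,\D\varphi\ge\tfrac12M-N+c\varphi(x)\mathbf 1_G(y).
$$
Recall that $|G|\ge\eps$ and $K\ge c$ on $Q_0\times Q_0$. By \eqref{e:tested}, \eqref{e:tail} and \eqref{e:MN},
$$
\int\varphi+\langle|\D\varphi|^q\rangle\le C2^{jp}X_j+C_*S_j\int\varphi
$$
for some constant $C_*$. Also, $\int\varphi(x)^q\int_{Q_j^c}K\,dy\,dx\le C2^{jsp}X_j$. So if $C_*S_j\le1/2$, then
\begin{equation}\label{e:energy}
\int\varphi+\iint|\D\varphi|^qK\le Z:=C2^{jp}X_j .
\end{equation}

\emph{Step 4: iteration.} Assume \eqref{e:energy} with $Z>0$. For $\ell>0$ we have $|\{\varphi>\ell\}|\le Z/\ell$. Restricting the double integral to $\varphi(x)>2\ell$, $\varphi(y)\le\ell$ and using \eqref{e:set}, we get $\int_{\{\varphi>2\ell\}}\varphi^q\le CZ(Z/\ell)^{sp/n}$. Consequently,
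$$
X_{j+1}\le\int\varphi^r\le C\ell^{r-1}Z+C\ell^{r-q}Z(Z/\ell)^{sp/n}.
$$
Take $\ell=Z^\gamma$ with $\gamma=sp/(n(q-1)+sp)$, and let $\beta=(r-1)\gamma>0$. We have proved that
\begin{equation}\label{e:recursion}
C_*S_j\le1/2\quad\Longrightarrow\quad X_{j+1}\le C^*2^{jp(1+\beta)}X_j^{1+\beta}
\end{equation}
for some constant $C^*$. Choose $b>1$ such that $b^\beta\ge2^{p(1+\beta)}$ and $b^{(r-1)/r}\ge2^{n+sp+1}$. Since $X_0\le C\delta^{r-1}$, we can choose $\delta_0$ so that $C^*X_0^\beta\le1/b$ and $C_*(\delta^{r-1}+2X_0^{(r-1)/r})\le1/2$. If $X_i\le b^{-i}X_0$ for all $i\le j$, then $C_*S_j\le1/2$, and \eqref{e:recursion} gives $X_{j+1}\le b^{-j-1}X_0$. By induction, $X_j\to0$.
\end{proof}

\section{Proof of Theorem \ref{t:ratio}}\label{s:ratio}
Throughout this section {\bf (F)} holds, $U$ is a punctured neighborhood of $\zeta$ and $V\in L^\infty_\loc(U)$. The sets $\{|y|<R\}$ and $\{|y|>R\}$ are called the two \emph{sides} of $R$. We first show that an annulus satisfying \eqref{e:key} compensates for everything that lies behind it. For $p<2$ this requires one more condition.

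\begin{lemma}\label{l:between}
For every $\eps\in(0,1)$ there is $\delta=\delta(\eps,n,s,p,\Lambda,\lambda,\kappa,C_0)>0$ with the following property. Let $u,w\in\PP(U)$. Suppose that there are Fuchsian radii $R_j\to\zeta$ and numbers $\tau_j>0$ such that \eqref{e:key} holds for each pair $(R,\tau)=(R_j,\tau_j)$. If $p<2$, suppose also that $u\le\tau_j/\eps$ on at least one side of each $R_j$. Then $u\le w$ near $\zeta$.
\end{lemma}

\begin{proof}
The constants may again depend on $\eps$. Passing to a subsequence, we may assume that $(R_j)$ is monotone and that the annuli $A_4(R_j)\Subset U$ are disjoint. If $\delta\le\delta_0$, then $u\le w$ on each $A_1(R_j)$ by Lemma \ref{l:key}. Let $R'<R''$ be two consecutive radii. It suffices to prove that $u\le w$ between them.

We apply Lemma \ref{l:comparison} with a function $\chi$ which equals $1$ on $\{R'\le|x|\le R''\}$ and vanishes outside $\{R'/\lambda<|x|<\lambda R''\}$. Then $P\subset\{\lambda R'\le|x|\le R''/\lambda\}$. Fix $x\in P$ and put
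$$
a=u(x),\qquad z=(u-w)_+,\qquad\Phi(y)=J(a-u(y))-J(a-w(y)).
$$
For $R\in\{R',R''\}$, with the corresponding $\tau$, let $G_R=A_1(R)\cap\{w-u\ge\eps\tau\}$ and let $S_R$ be the side of $R$ that does not contain $x$. On $P^c$ the function $\Phi$ can be negative only in $S_{R'}\cup S_{R''}$. Hence $H(x)>0$ will follow once we show that, for both radii,
\begin{equation}\label{e:gainloss}
\int_{G_R}\Phi(y)K(x,y)\,dy>\int_{S_R}\Phi_-(y)K(x,y)\,dy .
\end{equation}

Let $\rho=R^n(R+|x|)^{-n-sp}$. On $G_R$ we have $w-u\ge\eps\tau$ and $w\le C_1\tau$, so that $|a-u|+|a-w|\asymp a+\tau$. Also $K(x,\cdot)\ge c\rho R^{-n}$ there. By \eqref{e:J}, the left-hand side of \eqref{e:gainloss} is at least $c\rho\tau(a+\tau)^{p-2}$. Since $x\notin A_1(R)$, we have $K(x,y)\,dy\le C\rho\,m_R(dy)$ on $S_R$. Therefore \eqref{e:gainloss} holds for small $\delta$, provided that
\begin{equation}\label{e:loss}
\int_{S_R}\Phi_-\,dm_R\le C\delta^{r-1}\tau(a+\tau)^{p-2}.
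\end{equation}
Note that $\Phi_-=J(a-u+z)-J(a-u)$ and $z\le u$. If $p\ge2$, then $\Phi_-\le Cz(a+u)^{p-2}$, and \eqref{e:loss} follows from H\"older's inequality. If $p<2$ and $a\le2\tau/\eps$, it follows from $\Phi_-\le2z^{p-1}$. Finally, let $p<2$ and $a>2\tau/\eps$. The side of $R$ on which $u\le\tau/\eps$ does not contain $x$, so it is $S_R$. Thus on $S_R$ we have $u\le a/2$ and
$$
\Phi_-\le Ca^{p-2}z\le Ca^{p-2}\tau^{2-p}z^{p-1},
$$
which again gives \eqref{e:loss}.
\end{proof}

The next two lemmas will be used to verify the hypotheses of Lemma \ref{l:between}.

\begin{lemma}\label{l:records}
Let $u$ and $v$ be as in Theorem \ref{t:ratio}. There are Fuchsian radii $R_j\to\zeta$ such that, if $p<2$, then $u+v\le4C_1T(u+v,R_j)$ on at least one side of each $R_j$.
\end{lemma}

\begin{proof}
Only the case $p<2$ needs proof. The function $t(R):=T(u+v,R)$ is positive and continuous. By {\bf (F)} and Lemma \ref{l:basic}(c), there is $R_0$ such that each $R$ between $R_0$ and $\zeta$ is Fuchsian and $u+v\le2C_1t(R)$ on $A_1(R)$.

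Suppose that $t$ is unbounded near $\zeta$. Choose $R_j\to\zeta$ such that $t(R_j)\to\infty$ and $t(R_j)$ is the maximum of $t$ between $R_0$ and $R_j$. Since $u+v$ is bounded outside each neighborhood of $\zeta$, for large $j$ we have $u+v\le2C_1t(R_j)$ on the side of $R_j$ away from $\zeta$.

If $t$ is bounded near $\zeta$, choose $R_j\to\zeta$ such that $t\le2t(R_j)$ between $R_j$ and $\zeta$. Then $u+v\le4C_1t(R_j)$ on the side of $R_j$ adjacent to $\zeta$.
\end{proof}

\begin{lemma}\label{l:forget}
Let $u\in\PP(U)$ and let $U'$ be a punctured neighborhood of $\zeta$. Then
$$
\int_{\R^n\setminus U'}u^{p-1}dm_R=o\big(T(u,R)^{p-1}\big),\qquad R\to\zeta .
$$
\end{lemma}

\begin{proof}
Let $\nu_R=R^nm_R$ if $\zeta=\infty$, and $\nu_R=R^{-sp}m_R$ if $\zeta=0$. As $R\to\zeta$, these measures increase to $\nu(dy)=dy$, respectively $\nu(dy)=|y|^{-n-sp}dy$. Since $\int_{\R^n\setminus U'}u^{p-1}d\nu<\infty$, it is enough to show that $\int u^{p-1}d\nu=\infty$. By Lemma \ref{l:basic}(c), for all Fuchsian $R$ close to $\zeta$,
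$$
\int_{A_1(R)}u^{p-1}d\nu\ge c\int u^{p-1}d\nu_R\ge c\int u^{p-1}d\nu_1>0 .
$$
Among these annuli there are infinitely many disjoint ones.
\end{proof}

\noindent\emph{Proof of Theorem \ref{t:ratio}.}
Let $\ell_*$ and $\ell^*$ be the lower and the upper limit of $u/v$ at $\zeta$ within $\Omega$. Put $C_2=2^{p/(p-1)}$, so that $T(f+g,R)\le C_2(T(f,R)\vee T(g,R))$.

We first show that there is a constant $C_3$ such that for every $k>0$,
\begin{equation}\label{e:alternative}
u\le C_3kv\ \text{ near }\zeta\qquad\text{or}\qquad kv\le C_3u\ \text{ near }\zeta .
\end{equation}
Replacing $v$ by $kv$, we may take $k=1$. Let $R_j$ be the radii from Lemma \ref{l:records}. By symmetry and after passing to a subsequence, we may assume that $T(u,R_j)\le T(v,R_j)$ for all $j$. Let $\eps=(4C_1C_2)^{-1}$, let $\delta$ be as in Lemma \ref{l:between}, and put
$$
C_3=(2C_1^2)\vee\delta^{-1},\qquad w=C_3v,\qquad\tau_j=T(w,R_j).
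$$
Then $T(u,R_j)\le\tau_j/C_3\le\delta\tau_j$. By Lemma \ref{l:basic}(c), $u\le\tau_j/(2C_1)$ on $A_1(R_j)$, while $w\ge\tau_j/C_1$ on a subset of measure at least $R_j^n/C_1$. Hence \eqref{e:key} holds. If $p<2$, then also $u\le4C_1T(u+v,R_j)\le\tau_j/\eps$ on one side of $R_j$. Lemma \ref{l:between} gives $u\le w$ near $\zeta$, and \eqref{e:alternative} is proved.

If $\ell_*=0$, then the first alternative in \eqref{e:alternative} holds for every $k$, so $\ell^*=0$. Similarly, $\ell^*=\infty$ implies $\ell_*=\infty$. It remains to exclude the case $0<\ell_*<\ell^*<\infty$.

Suppose that this case occurs. Let $R_j$ again be as in Lemma \ref{l:records}, and put $t_j=T(u+v,R_j)$. One of $T(u,R_j)$ and $T(v,R_j)$ is at least $t_j/C_2$, and $u$ is comparable to $v$ near $\zeta$. By Lemma \ref{l:basic}(c) there is $c_1>0$, depending on $\ell_*$ and $\ell^*$, such that for large $j$ the set
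$$
G_j=A_1(R_j)\cap\{u\wedge v\ge c_1t_j\}
$$
has measure at least $R_j^n/C_1$. Fix $\mu\in(\ell_*,\ell^*)$. One of the inequalities $u\le\mu v$ and $v\le\mu^{-1}u$ holds on at least half of $G_j$ for infinitely many $j$. Interchanging $u$ and $v$ if necessary and passing to a subsequence, we may assume that the first one holds on half of every $G_j$.

Let $(\mu+\ell^*)/2\le k<\ell^*$, $w=kv$ and $\tau_j=(1+\ell^*)t_j$. Then $T(u,R_j)\vee T(w,R_j)\le\tau_j$, and $w-u\ge c_1(\ell^*-\mu)t_j/2$ on half of $G_j$. If $p<2$, then $u\le4C_1\tau_j$ on one side of $R_j$. Thus all hypotheses of Lemma \ref{l:between}, except possibly the bound on $(u-w)_+$, hold with some $\eps>0$ that does not depend on $k$ or $j$. Let $\delta$ correspond to this $\eps$, and now fix $k$ so that $2(\ell^*-k)<\delta$. In some punctured neighborhood $U'$ of $\zeta$ we have $(u-w)_+\le2(\ell^*-k)v$. By Lemma \ref{l:forget},
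$$
T((u-w)_+,R_j)^{p-1}\le\big((2(\ell^*-k))^{p-1}+o(1)\big)t_j^{p-1}\le(\delta\tau_j)^{p-1}
$$
for large $j$. Lemma \ref{l:between} now gives $u\le kv$ near $\zeta$, which contradicts $k<\ell^*$.\qed

\section{Proof of Theorem \ref{t:example}}\label{s:example}
In this section $1<p<2$ and $K(x,y)=|x-y|^{-n-sp}$. We construct a function $v$ with a sequence of high narrow peaks, and define $V$ so that $v$ is a solution. The peaks will interact much more strongly with each other than with the rest of the space, which makes room for a second solution. The following lemma ensures that $V$ is locally bounded.

\begin{lemma}\label{l:smooth}
Let $0\le v\in C^1(\R^n)$ with $T(v,1)<\infty$, and suppose that $|\nabla v|^{p-2}\nabla v$ is locally Lipschitz. Then $Lv$ exists pointwise, is locally bounded, and $\EE(v,\varphi)=\int\varphi\,Lv\,dx$ for all $\varphi\in C_c^\infty(\R^n)$.
\end{lemma}

\begin{proof}
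Let $x$ range over a compact set and put $f=|\nabla v(x)|^{p-1}$, $\sigma=1/(p-1)>1$. By the assumption, for $|y|\le1$,
$$
v(x\pm y)-v(x)=\pm\nabla v(x)\cdot y+O\big((f+|y|)^{\sigma-1}|y|^2\big).
$$
Consider $\Sigma=|J(v(x)-v(x+y))+J(v(x)-v(x-y))|$. If $|y|\ge f$, the second estimate in \eqref{e:J} gives $\Sigma\le C|y|^p$. If $|y|<f$, the first one gives $\Sigma\le C|y|^p|\cos\vartheta|^{p-2}$, where $\vartheta$ is the angle between $y$ and $\nabla v(x)$. Since $p-2>-1$ and $s<1$, the integral $\int\Sigma\,|y|^{-n-sp}dy$ converges locally uniformly in $x$. The identity follows by symmetrizing over $\{|x-y|>\theta\}$ and letting $\theta\to0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{t:example}.}
For $j\ge1$ let $\rho_j=100^j$, and define $H_j>1$ and $r_j,\eps_j\in(0,1)$ by
\begin{equation}\label{e:parameters}
H_j^{2-p}=\rho_j^{2n+sp+2},\qquad H_j^{p-1}r_j^n=\eps_j^{p-1}\rho_j^n=\rho_j^{-1}.
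\end{equation}
We will prescribe constant values on concentric regions. Across a shell $t_1<t<t_2$ between two such regions, where $t$ is the distance to the center, we interpolate by a function of $t$ whose derivative is a multiple of $((t-t_1)(t_2-t))^{1/(p-1)}$.

Let $b$ be the radial function equal to $\rho_1^s$ for $|x|\le\rho_1/2$ and to $\rho_j^s$ for $\rho_j/2\le|x|\le20\rho_j$. Then $b(x)\asymp(1+|x|)^s$. Choose $x_j$ with $|x_j|=10\rho_j$ and write $B_j(t)=B(x_j,t\rho_j)$. Define
$$
v=\begin{cases}
H_j&\text{on }S_j:=B(x_j,r_j),\\
\eps_j&\text{on }B_j(3)\setminus B(x_j,2r_j),\\
b&\text{outside }\bigcup_jB_j(4).
\end{cases}
$$
Then $v\le b$ outside the balls $B(x_j,2r_j)$, and by \eqref{e:parameters},
\begin{equation}\label{e:mass}
\int_{B_j(2)}v^{p-1}\le C\rho_j^{-1}.
\end{equation}
It follows that $T(v,\rho_j)\le C\rho_j^s$. By Lemma \ref{l:smooth}, $V:=-v^{1-p}Lv$ is locally bounded and $v\in\PP(\R^n)$. Let $Z_j=\{\rho_j<|x|<4\rho_j\}$. For $x\in Z_j$ we have $v=\rho_j^s$ on $B(x,\rho_j/2)$, and so
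$$
|Lv(x)|\le C\rho_j^{-sp}\big(v(x)^{p-1}+T(v,\rho_j)^{p-1}\big)\le C\rho_j^{-sp}v(x)^{p-1}.
$$
Hence the radii $2\rho_j$ are Fuchsian, with $\lambda=2^{1/4}$.

We look for the second solution in the form $u=hv$, using the ground state representation of \cite{FS}, see also \cite{Fi}. For $h>0$ let
$$
\Gamma_h(x,y):=|\D(hv)|^p-J(\D v)\D(h^pv),\qquad\II(h):=\frac12\iint\Gamma_hK .
$$
The function $\Gamma_h$ is symmetric and vanishes when $h(x)=h(y)$. Its derivative with respect to the value $h(x)$ is
$$
p\,v(x)\Big(J\big(h(x)v(x)-h(y)v(y)\big)-J\big(h(x)v(x)-h(x)v(y)\big)\Big),
$$
which has the sign of $\D h$. Hence $\Gamma_h\ge0$, and $\Gamma_h$ does not increase when $h$ is replaced by $(h\vee1)\wedge2$. Integrating the derivative and using \eqref{e:J}, we also get for $1\le h\le2$,
\begin{equation}\label{e:Gamma}
c\,\omega|\D h|^2\le\Gamma_h\le C\omega,\qquad\omega:=v(x)v(y)(v(x)+v(y))^{p-2}\le v(x)^{p-1}v(y).
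\end{equation}
For the upper bound one may assume that $v(x)\ge v(y)$, and treat the cases $v(x)\ge4v(y)$ and $v(x)<4v(y)$ separately.

Let $h_0$ be equal to $2$ on each $B_j(1)$, to $1$ outside $\bigcup_jB_j(2)$, and affine in $|x-x_j|$ in between. We claim that $\II(h_0)<\infty$. Only pairs with $h_0(x)>h_0(y)$ need to be considered. For such a pair, $x\in B_j(2)$ for some $j$ and $y\notin\bigcup_iB_i(1)$, so that $v(y)\le b(y)$. If $|x-y|<\rho_j/2$, then $v(x)=v(y)=\eps_j$ and $\Gamma_{h_0}=\eps_j^p|\D h_0|^p$. These pairs contribute at most $C\eps_j^p\rho_j^{n-sp}\le C\rho_j^{-1}$. By \eqref{e:Gamma} and \eqref{e:mass}, the remaining ones contribute at most
$$
C\int_{B_j(2)}v(x)^{p-1}\int_{|y-x|\ge\rho_j/2}\frac{b(y)\,dy}{|x-y|^{n+sp}}\,dx\le C\rho_j^{-1}\rho_j^{s-sp}\le C\rho_j^{-1}.
$$
Summing over $j$ proves the claim.

Let $h_E$ denote the mean of $h$ over a set $E$. By \eqref{e:parameters}, $H_j^pr_j^{2n}\rho_j^{-n-sp}=\rho_j^n$. Hence for both choices $(E_j)=(S_j)$ and $(E_j)=(Z_j)$ we have $\omega K\ge c\rho_j^n/(|E_j||E_{j+1}|)$ on $E_j\times E_{j+1}$. By \eqref{e:Gamma} and Jensen's inequality,
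\begin{equation}\label{e:means}
|h_{E_j}-h_{E_{j+1}}|^2\le C\rho_j^{-n}\II(h),\qquad 1\le h\le2 .
\end{equation}

Let $\mathcal H$ be the set of measurable $h:\R^n\to[1,2]$ such that $h_{S_j}\to2$ and $h_{Z_j}\to1$. It contains $h_0$. By \eqref{e:Gamma}, a minimizing sequence for $\II$ in $\mathcal H$ is bounded in $W^{sp/2,2}_\loc(\R^n)$, so a subsequence converges a.e.~to some $h$. By \eqref{e:means}, the means converge as $j\to\infty$ uniformly along the sequence. Therefore $h\in\mathcal H$, and by Fatou's lemma $h$ is a minimizer.

Put $u=hv$. On each ball, $u$ and $v$ are bounded above and away from zero, so Young's inequality gives $\Gamma_h\ge\frac12|\D u|^p-C|\D v|^p$ there, with $C$ depending on the ball. Hence $u\in W^{s,p}_\loc(\R^n)$. Let $\varphi\in C_c^\infty(\R^n)$ and let $|t|$ be small. The truncation of $h+t\varphi/v$ to $[1,2]$ belongs to $\mathcal H$. Using the equation for $v$ with the test function $((u+t\varphi)^p-u^p)v^{1-p}$, we get
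\begin{align*}
0&\le\II(h+t\varphi/v)-\II(h)\\
&=\frac12\iint\big(|\D(u+t\varphi)|^p-|\D u|^p\big)K+\int V\big((u+t\varphi)^p-u^p\big)dx .
\end{align*}
Differentiation at $t=0$ yields \eqref{e:weak}, so $u\in\PP(\R^n)$. Since $u/v\in\mathcal H$, its lower and upper limits at infinity are $1$ and $2$.\qed

\section{Proof of Theorem \ref{t:liouville}}\label{s:liouville}
Let $O=\R^n\setminus\{\zeta\}$. We begin with uniqueness. Let $u,v\in\PP(O)$. They vanish outside $\Omega$, and by Lemma \ref{l:basic}(a) they are bounded outside each neighborhood of $\zeta$. By Theorem \ref{t:ratio}, $u/v$ has a limit $\ell$ at $\zeta$. Interchanging $u$ and $v$ if necessary, we may assume that $\ell<\infty$. For $k>\ell$ the set $P=\{u>kv\}$ lies in a compact subset of $O$. Apply Lemma \ref{l:comparison} with $w=kv$ and with $\chi=1$ on that compact set. We have $u\le w$ on $P^c$, with strict inequality in $\Omega$ near $\zeta$. Thus $H>0$ and $|P|=0$. It follows that $u\le\ell v$, and in particular $\ell>0$. The same argument for $v/u$ gives $v\le u/\ell$. Hence $u=\ell v$.

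We turn to existence. Let $\mathcal Q(\varphi)=\EE(\varphi,\varphi)+\int V|\varphi|^p$, and take $v\in\PP(\Omega)$. Testing with $|\varphi|^p(v+\theta)^{1-p}$, using \eqref{e:picone} and letting $\theta\to0$, we see that $\mathcal Q\ge0$ on $C_c^\infty(\Omega)$.

Choose Fuchsian radii $R_j$ between $1$ and $\zeta$, tending monotonically to $\zeta$, such that the annuli $A_4(R_j)$ have disjoint closures. Let $U_j$ be the side of $R_j$ adjacent to $\zeta$, let $O_j$ be the other side, and let $\Omega_j=\Omega\cap O_j$. The set $\Omega_j$ is bounded and $V$ is bounded on it. For $j\ge2$, by the compact embedding into $L^p$, the minimum of $\mathcal Q$ over $\{\varphi\in W_0^{s,p}(\Omega_j):\|\varphi\|_p=1\}$ is attained at some $\varphi\ge0$. This minimum is positive. Otherwise $\varphi$ would minimize $\mathcal Q$ over all of $W_0^{s,p}(\Omega_{j+2})$, and so it would belong to $\PP(O_{j+2})$ while vanishing on $\Omega\cap A_1(R_{j+1})$, contrary to Lemma \ref{l:basic}(b). Hence $\mathcal Q$ is coercive on $W_0^{s,p}(\Omega_j)$.

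Take $0\le f_j\in C_c^\infty(\Omega\cap A_1(R_{j+1}))$, $f_j\not\equiv0$, and let $u_j\ge0$ minimize $\mathcal Q(\varphi)/p-\int f_j\varphi$ over $W_0^{s,p}(\Omega_{j+2})$. Then $u_j\in\PP(O_j)$. Multiply $u_j$ by a constant so that $T(u_j,1)=1$. By Lemma \ref{l:basic}(a), on each $G\Subset O$ the functions $u_j$ with large $j$ are bounded in $L^\infty(G)\cap W^{s,p}(G)$. A subsequence therefore converges a.e.~to some $u$.

It remains to check that no mass escapes to $\zeta$. On $U_i\cup A_1(R_i)$ the measure $m_1$ is comparable to a multiple of $m_{R_i}$. So Lemma \ref{l:basic}(c) gives, for $i\le N<j$,
$$
\int_{A_1(R_i)}u_j^{p-1}dm_1\ge c\int_{U_i}u_j^{p-1}dm_1\ge c\int_{U_N}u_j^{p-1}dm_1 .
$$
Summing over $i\le N$ we get $\int_{U_N}u_j^{p-1}dm_1\le C/N$. Hence $u_j^{p-1}\to u^{p-1}$ in $L^1(m_1)$, and $T(u,1)=1$. Moreover, $J(\D u_j)\to J(\D u)$ weakly in $L^{p/(p-1)}(G\times G,K\,dx\,dy)$ for each $G\Subset O$. These two facts allow us to pass to the limit in \eqref{e:weak}. Since $W_0^{s,p}(\Omega)$ is weakly closed, $u\in\PP(O)$.\qed

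\end{document}
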